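\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CV}{\mathcal{V}}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\mod}[1]{\,({\rm mod}\,#1)}

\begin{document}

\title[Sign changes with two varying prime factors]{Sign changes of exponential sums\\ with two varying prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every squarefree $d$ coprime to $30$, with at most one exception, the Kloosterman sum $S(1,1;dpq)$ changes sign infinitely often as $p$ and $q$ run over the primes. In particular, there are infinitely many sign changes among the moduli $pq$ or among the moduli $7pq$.

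The cause is twisted multiplicativity. Any real, non-vanishing complete exponential sum that takes both signs modulo a single prime changes sign infinitely often on products of three primes, and twisted multiplicativity does not imply the same for two. This solves the sign change problem on products of $k$ primes, for every $k\ge3$, for Birch sums, for the sums attached to any odd polynomial of degree at least three, and for hyper-Kloosterman sums of even rank.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Complete exponential sums are well understood when the modulus is a fixed large prime and the coefficients vary. Much less is known when the coefficients are fixed and the modulus varies. The basic example is the Kloosterman sum
\[
S(y,y';c):=\sum_{v\in(\Z/c\Z)^\times}e\Big(\frac{yv+y'\bar v}{c}\Big),
\qquad \Kl(c):=\frac{S(1,1;c)}{\sqrt c}.
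\]
It is real, and Weil showed that $|\Kl(p)|\le2$ for primes $p$. Katz \cite{Katz80} conjectured that the numbers $\Kl(p)$ follow the Sato--Tate law, but we do not even know that they change sign infinitely often.

It is then natural to allow the modulus a few prime factors. Fouvry and Michel \cite{FM} found infinitely many sign changes on squarefree moduli with at most $23$ prime factors. This number was lowered to $18$ by Sivak-Fischler \cite{SF}, to $15$ by Matom\"aki \cite{Mat}, to $10$ and $7$ by Xi \cite{Xi1,Xi2}, to $6$ by Zhang and Zhong \cite{ZZ}, to $5$ by Xiao \cite{Xiao}, and to $4$ by Xiao and Li \cite{XL}. The record is $3$, obtained by Matom\"aki and Xi \cite{MX}, by Hu, Liu and Zhang \cite{HLZ}, and by Liu \cite{Liu}. These works combine a sieve with the spectral theory of automorphic forms. Li and Zhong \cite{LZ} used linear forms in primes instead, and found sign changes on products $rpq$ of exactly three primes, where $r$ is averaged over a slowly growing range. For products of two primes, sign changes are known only under a hypothesis on exceptional zeros, by work of Drappeau and Maynard \cite{DM}.

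Does the third prime have to vary at all, or can we name it in advance? Which properties of Kloosterman sums force the sign to change, and which other sums have them? We address both questions here.

\subsection{Two varying primes are enough}

Our first result says that the third prime can be replaced by almost any fixed multiplier.

\begin{thm}\label{thm-main}
For every squarefree integer $d\ge1$ coprime to $30$, with at most one exception, there is a constant $\eta=\eta(d)>0$ such that each of the inequalities
\[
\Kl(dpq)\ge\eta\qquad\text{and}\qquad \Kl(dpq)\le-\eta
\]
has solutions in primes $p<q$ with $p$ arbitrarily large.
\end{thm}

Thus either $\Kl(pq)$ changes sign infinitely often, or $\Kl(\ell pq)$ does so for every single prime $\ell\ge7$. We deduce Theorem \ref{thm-main} from a quantitative statement about pairs of multipliers, which holds at every large scale.

\begin{thm}\label{thm-count}
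Let $d$ and $d'$ be squarefree, with $d$ odd, and assume that some prime $\ell\ge7$ divides $d$ but not $d'$. Set $t=(d+d')/(d,d')$. There is a constant $\eta=\eta(d,d')>0$ with the following property. For every sufficiently large $P$, there is some $d^*\in\{d,d'\}$ such that
\[
\#\{(p,q):\ P<p<q\le2P,\ \epsilon\Kl(d^*pq)\ge\eta\}\ge\frac{\eta P^2}{(\log P)^t}
\]
for both $\epsilon=1$ and $\epsilon=-1$.
\end{thm}

\begin{rem}
Taking $d=7$ and $d'=2$, we find that each sign occurs for $\gg X/(\log X)^9$ moduli up to $X$ with exactly three prime factors. The count in \cite[Corollary 1.2]{LZ} is $X^{1-\varepsilon}$. For moduli with at most three prime factors, all free to vary, the papers \cite{HLZ,Liu,MX} give the larger count $X/\log X$.
\end{rem}

\begin{rem}
We expect that there is no exception in Theorem \ref{thm-main}, but we cannot rule out that $d=1$ is one. The problem for products of exactly two primes therefore remains open. Proposition \ref{prop-sharp} below explains why our method stops here.
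\end{rem}

\subsection{Other exponential sums}

The sieve approach needs cancellation in the sum of $\Kl(c)$ over the multiples of a given integer, which is supplied by Kuznetsov's formula. Most exponential sums have no known formula of this kind. Two standard examples are
\[
W_f(c):=\frac1{\sqrt c}\sum_{v\mod c}e\Big(\frac{f(v)}c\Big),
\qquad
\Kl_m(y;c):=\frac1{c^{(m-1)/2}}\sum_{v_1\cdots v_m\equiv y\mod c}e\Big(\frac{v_1+\dots+v_m}c\Big).
\]
They are real when $f\in\Z[v]$ is an odd polynomial and when $m$ is even. The choice $f(v)=v^3+yv$ gives the Birch sums.

Louvel \cite{Louvel} used metaplectic forms to prove that cubic sums change sign on almost prime Eisenstein integers. The lack of a counterpart over $\Z$ is discussed by Xi \cite[Section 1]{Xi3} in connection with a question of Katz. The recent preprint \cite{cubic} obtains sign changes of cubic sums on squarefree rational moduli, with no bound on the number of prime factors. We show that three prime factors suffice, in every degree.

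Here and below, we say that $K(dpq)$ \emph{changes sign infinitely often} if each sign occurs for primes $p<q$ with $p$ arbitrarily large.

\begin{thm}\label{thm-examples}
Let $K$ and $\CL$ be as in one of the following cases.
\begin{enumerate}
\item[(a)] $K=W_f$, where $f\in\Z[v]$ is odd of degree $m\ge3$, and $\CL$ is the set of primes $\ell>m^6$ with $\ell\equiv2m+1\mod{4m}$ that do not divide the leading coefficient of $f$.
\item[(b)] $K=\Kl_m(y;\cdot)$, where $m\ge2$ is even and $y\ne0$, and $\CL$ is the set of primes $\ell\nmid y$ that exceed a suitable constant $\ell_0(m)$.
\end{enumerate}
Then $K(dpq)$ changes sign infinitely often for every squarefree $d\ge1$ composed of primes in $\CL$, with at most one exception. In particular, for each $k\ge3$, the sum $K(c)$ takes each sign for infinitely many products $c$ of exactly $k$ distinct primes.
\end{thm}

\subsection{One local sign change forces infinitely many}

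The sign changes in these theorems come from the Chinese remainder theorem. The next definition records all that we use.

\begin{dfn}\label{dfn-family}
Let $N$ be an odd positive integer, and let $\CP$ be a set of primes not dividing $N$ that contains every sufficiently large prime $p\equiv1\mod N$. A \emph{twisted multiplicative family} on $\CP$ is a collection of functions
\[
K_p:\F_p^\times\to\R\setminus\{0\}\quad\text{with}\quad K_p(-x)=K_p(x)\qquad(p\in\CP).
\]
If $c$ is squarefree and composed of primes in $\CP$, and $(x,c)=1$, we set
\[
K_c(x):=\prod_{p|c}K_p(xc/p)\qquad\text{and}\qquad K(c):=K_c(1).
\]
A prime $\ell\in\CP$ is \emph{good} if, for every $h\in\F_\ell^\times$, the function $x\mapsto K_\ell(hx^2)$ takes both signs.
\end{dfn}

For instance, $K_p(x)=S(\bar x,\bar x;p)/\sqrt p$ gives $K(c)=\Kl(c)$. Evenness is automatic for a real exponential sum, because replacing $x$ by $-x$ conjugates it. The prime $2$ is never good. If $\ell\equiv3\mod4$, then every element of $\F_\ell^\times$ is of the form $\pm hx^2$, so $\ell$ is good precisely when $K_\ell$ takes both signs.

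\begin{thm}\label{thm-general}
For any twisted multiplicative family, $K(dpq)$ changes sign infinitely often for every squarefree $d\ge1$ composed of good primes, with at most one exception.
\end{thm}

If every $K_p$ has constant sign, then the sign of $K(c)$ is just a multiplicative function of $c$, and it need not change. This turns out to be the only obstruction.

\begin{thm}\label{thm-one}
Consider a twisted multiplicative family on $\CP$, and assume that $K_r$ takes both signs for at least one prime $r\in\CP$. Then there is a prime $\ell\in\CP$ such that $K(\ell pq)$ changes sign infinitely often.
\end{thm}

\begin{rem}
The hypotheses of both theorems survive if we multiply each $K_p$ by an arbitrary sign. Hence they apply to $\lambda(c)\Kl(c)$ for every multiplicative function $\lambda$ with values $\pm1$.
\end{rem}

In this generality the two theorems are best possible.

\begin{prop}\label{prop-sharp}
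Consider a twisted multiplicative family on $\CP$ and a squarefree $d$ composed of primes in $\CP$. By changing the signs of $O(p/\log p)$ values of $K_p$ for each $p\nmid2d$, we can obtain a twisted multiplicative family with $K(dpq)>0$ for all distinct $p,q\in\CP$ not dividing $2d$.
\end{prop}

\begin{proof}
We treat the primes $q\in\CP$ with $q\nmid2d$ in increasing order. Two odd numbers below $q$ cannot add up to $q$. So the pairs of classes $\pm dp\mod q$ are disjoint as $p$ runs over the primes of $\CP$ with $p<q$ and $p\nmid2d$. On each such pair we choose the sign of $K_q$ so that $K_d(pq)K_p(dq)K_q(dp)>0$. This product is $K(dpq)$, and later steps do not alter it.
\end{proof}

Applied to Kloosterman sums, this modification preserves Weil's bound and the Sato--Tate law modulo a large prime. So these facts and twisted multiplicativity cannot, on their own, remove the exception or give sign changes on products of two large primes.

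\subsection{The argument in a special case}

Suppose that the eight numbers $p_n=x+7nz$ with $0\le n\le7$ are large primes, and write $u_n=K_{p_n}(49z)$ for the Kloosterman family. Twisted multiplicativity gives
\[
\Kl(7p_np_{n+1})=K_7(x^2)u_nu_{n+1}\qquad\text{and}\qquad\Kl(p_0p_7)=u_0u_7 .
\]
We know nothing about the signs of the $u_n$, but each of them appears exactly twice:
\begin{equation}\label{model}
\Kl(p_0p_7)\prod_{n=0}^6\Kl(7p_np_{n+1})=K_7(x^2)^7(u_0u_1\cdots u_7)^2 .
\end{equation}
Since $S(1,1;7)=2.04\ldots$ and $S(2,2;7)=-2.69\ldots$, the right side is positive when $x\equiv1\mod7$ and negative when $x\equiv2\mod7$. By the Green--Tao theorem both cases occur. Thus $\Kl(pq)$ and $\Kl(7pq)$ cannot both have constant sign.

The closest earlier work is that of Li and Zhong \cite{LZ}. They factor $\Kl(rpq)$ in this way when $p$ and $q$ are values of binary linear forms (see \cite[(2.15)]{LZ}), and they combine this with the theory of linear equations in primes. They then obtain cancellation by averaging over a large graph with many primes $r$, using the joint distribution of Kloosterman sums modulo $r$. Our new ingredient is the exact identity \eqref{model} along a closed path. It needs no averaging and involves only two multipliers, which is why we can prescribe them and treat general sums. It does not give their weighted equidistribution of signs.

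\subsection{Outline of the paper}

In Section \ref{sec-path} we extend \eqref{model} to any two multipliers. In Section \ref{sec-primes} we count the progressions of primes to which it applies, and prove Theorems \ref{thm-general} and \ref{thm-one}. Section \ref{sec-good} finds good primes for our examples, which gives Theorem \ref{thm-examples}. In Section \ref{sec-lower} we use an upper bound sieve to keep the $u_n$ away from zero, and prove Theorems \ref{thm-main} and \ref{thm-count}.

\subsection{Notation}

The letters $\ell,p,q,r$ denote primes. We write $e(\alpha)=e^{2\pi i\alpha}$, and $\bar v$ for the inverse of $v$ to the modulus at hand. The integer $1$ counts as composed of primes from any set, and $K_1(x)=1$. In Sections \ref{sec-primes} and \ref{sec-lower}, implied constants may depend on $d$, $d'$ and $N$.

\section{A closed path in an arithmetic progression}\label{sec-path}

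Fix a twisted multiplicative family on $\CP$ and two distinct squarefree integers $d,d'$ composed of primes in $\CP$. Set
\[
a=\frac d{(d,d')},\qquad b=\frac{d'}{(d,d')},\qquad D=db=d'a,\qquad t=a+b,
\]
and
\[
\CV=\{0,b,2b,\dots,ab\}\cup\{0,a,2a,\dots,ab\}.
\]
Since $(a,b)=1$, these two progressions meet only at $0$ and $ab$. Hence $\#\CV=t$. Going from $0$ to $ab$ in $a$ steps of length $b$, and back in $b$ steps of length $a$, we trace a closed path in which every element of $\CV$ is an endpoint of exactly two steps.

We call a pair $(x,z)$ of positive integers a \emph{configuration} if
\[
p_n:=x+nDz
\]
is a prime in $\CP$ not dividing $D$, for every $n\in\CV$. The \emph{moduli} of the configuration are the $t$ integers
\begin{equation}\label{moduli}
dp_np_{n+b}\quad(n=0,b,\dots,(a-1)b),\qquad d'p_np_{n+a}\quad(n=0,a,\dots,(b-1)a).
\end{equation}
No $p_n$ divides $z$, since it would then divide all of these distinct primes. We may thus define
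\[
u_n:=K_{p_n}(D^2z)\ne0\qquad(n\in\CV).
\]

\begin{lem}\label{lem-identity}
For the moduli \eqref{moduli} of any configuration, we have
\[
K(dp_np_{n+b})=K_d(x^2)u_nu_{n+b}\qquad\text{and}\qquad K(d'p_np_{n+a})=K_{d'}(x^2)u_nu_{n+a}.
\]
Consequently, the product of $K(c)$ over these $t$ moduli equals
\[
K_d(x^2)^aK_{d'}(x^2)^b\prod_{n\in\CV}u_n^2 .
\]
\end{lem}

\begin{proof}
By Definition \ref{dfn-family},
\[
K(dp_np_{n+b})=K_d(p_np_{n+b})\,K_{p_n}(dp_{n+b})\,K_{p_{n+b}}(dp_n).
\]
Since $d|D$, we have $p_np_{n+b}\equiv x^2\mod d$. Moreover, $d(p_{n+b}-p_n)=dbDz=D^2z$, so that
\[
dp_{n+b}\equiv D^2z\mod{p_n}\qquad\text{and}\qquad dp_n\equiv-D^2z\mod{p_{n+b}}.
\]
The first formula follows because $K_{p_{n+b}}$ is even. The second is proved in the same way, using $d'a=D$. In the product, each $u_n$ occurs twice.
\end{proof}

\begin{lem}\label{lem-class}
Assume that $d$ is odd and that some good prime $\ell$ divides $d$ but not $d'$. Given $\epsilon,\epsilon'\in\{\pm1\}$, there is a reduced class $x_0\mod D$ with the following property. Every configuration with $x\equiv x_0\mod D$ has a modulus $dp_np_{n+b}$ at which $K$ has sign $-\epsilon$, or a modulus $d'p_np_{n+a}$ at which $K$ has sign $-\epsilon'$.
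\end{lem}

\begin{proof}
Expand $K_d(x^2)^aK_{d'}(x^2)^b$ as a product over the prime factors of $d$ and $d'$. The only factor that involves $x\mod\ell$ is $K_\ell(x^2d/\ell)^a$. It takes both signs, because $\ell$ is good and $a$ is odd. The other factors are non-zero and depend only on $x\mod{D/\ell}$. By the Chinese remainder theorem, there is a reduced class $x_0\mod D$ with
\[
\sgn\big(K_d(x_0^2)^aK_{d'}(x_0^2)^b\big)=-\epsilon^a(\epsilon')^b .
\]
If the conclusion failed for a configuration in this class, the product in Lemma \ref{lem-identity} would have sign $\epsilon^a(\epsilon')^b$, a contradiction.
\end{proof}

\section{Progressions of primes}\label{sec-primes}

\subsection{Counting configurations}

We need the following case of the main theorem of Green and Tao \cite{GT}, which is unconditional by \cite{GT2,GTZ}.

\begin{thm}[Green--Tao--Ziegler]\label{thm-GTZ}
Fix affine-linear forms $\psi_1,\dots,\psi_t:\Z^2\to\Z$ whose linear parts are pairwise linearly independent. As $Z\to\infty$, uniformly over convex sets $\mathcal B\subset[-Z,Z]^2$ on which all $\psi_i$ are positive, we have
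\[
\sum_{(v,w)\in\mathcal B\cap\Z^2}\ \prod_{i=1}^t\Lambda(\psi_i(v,w))=\operatorname{area}(\mathcal B)\prod_r\beta_r+o(Z^2),
\]
where
\[
\beta_r=\Big(1-\frac1r\Big)^{-t}\frac{\#\{(v,w)\in\F_r^2:\ \psi_i(v,w)\ne0\text{ for all }i\}}{r^2}=1+O(1/r^2).
\]
\end{thm}

\begin{prop}\label{prop-config}
There is a constant $c_1=c_1(d,d',N)>0$ such that, for all large $P$ and every reduced class $x_0\mod D$, there are at least $c_1P^2/(\log P)^t$ configurations with $x\equiv x_0\mod D$ and $P<p_n\le2P$ for all $n\in\CV$.
\end{prop}

\begin{proof}
Since $(D,N)=1$, we may choose $x_1\in[1,DN]$ with $x_1\equiv x_0\mod D$ and $x_1\equiv1\mod N$. We take $x=x_1+DNv$ and $z=Nw$, so that
\[
p_n=\psi_n(v,w):=x_1+DN(v+nw)\qquad(n\in\CV).
\]
The linear parts of these forms are pairwise independent. If $r|DN$, then no $\psi_n$ ever vanishes modulo $r$. If $r\nmid DN$, then all $\psi_n$ are $1$ modulo $r$ when $w\equiv0$ and $x_1+DNv\equiv1\mod r$. Hence every $\beta_r$ is positive, and so is their product.

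Let $\mathcal B$ be the rectangle defined by $P<x\le3P/2$ and $0<z\le P/(2abD)$. Its area is $\gg P^2$, and all $\psi_n$ lie in $(P,2P]$ on it. The points at which some $\psi_n$ is a proper prime power contribute $O(P^{3/2}(\log P)^{t+1})$ to the sum in Theorem \ref{thm-GTZ}. So there are $\gg P^2/(\log P)^t$ points at which all $\psi_n$ are prime. These primes exceed $P$ and are $1\mod N$, so for large $P$ they lie in $\CP$ and do not divide $D$.
\end{proof}

\subsection{Proofs of the general theorems}

Call $d$ \emph{exceptional} if $K(dpq)$ does not change sign infinitely often. Since $K$ never vanishes, this means that $K(dpq)$ has the same sign for all sufficiently large distinct $p,q\in\CP$.

\begin{prop}\label{prop-pair}
If $d$ is odd and some good prime divides $d$ but not $d'$, then $d$ and $d'$ are not both exceptional.
\end{prop}

\begin{proof}
Suppose that they are, with eventual signs $\epsilon$ and $\epsilon'$, and let $x_0$ be the class given by Lemma \ref{lem-class}. By Proposition \ref{prop-config}, this class contains configurations whose primes are arbitrarily large. Each of them has a modulus of the wrong sign.
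\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
Two distinct squarefree integers composed of good primes are odd, and one of them has a prime factor that the other lacks. By Proposition \ref{prop-pair}, they are not both exceptional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-one}]
Assume that every prime in $\CP$ is exceptional. Applying Proposition \ref{prop-pair} to pairs of primes, we see that no prime is good. Let $\CQ$ be the set of $p\in\CP$ with $p\equiv3\mod4$. For $p\in\CQ$, the function $K_p$ must then have a constant sign, say $\sigma_p$.

Fix $\ell\in\CQ$. For large distinct $p,q\in\CQ$, the sign of $K(\ell pq)$ is $\sigma_\ell\sigma_p\sigma_q$, and it does not depend on $p$ and $q$ because $\ell$ is exceptional. Comparing the pairs $(p,q)$ and $(p',q)$, we find that $\sigma_p=\sigma_{p'}$ for all large $p,p'\in\CQ$. Therefore
\[
\sgn K(rpq)=\sigma_p\sigma_q\sgn K_r(pq)=\sgn K_r(pq)
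\]
for all large distinct $p,q\in\CQ$. Now $r$ is odd, since $K_r$ takes two values, and $r\nmid N$. By Dirichlet's theorem modulo $4Nr$, the set $\CQ$ contains infinitely many primes in every reduced class modulo $r$. So $pq$ can be placed in any such class, and $r$ is not exceptional. This is a contradiction.
\end{proof}

\section{Sign changes modulo a single prime}\label{sec-good}

Each of our examples has the shape
\[
K(c)=c^{-\nu}\sum_{v\in V(\Z/c\Z)}e(F(v)/c)
\]
for a constant $\nu$, an affine scheme $V$ over $\Z$ and a regular function $F$ on $V$. For squarefree $c$ we have $1/c\equiv\sum_{p|c}\overline{(c/p)}/p\mod1$. The Chinese remainder theorem thus gives $K(c)=\prod_{p|c}K_p(c/p)$, with
\[
K_p(x)=p^{-\nu}\sum_{v\in V(\F_p)}e(\bar xF(v)/p).
\]
In each case $v\mapsto-v$ preserves $V$ and negates $F$, so $K_p$ is real and even.

We use two elementary facts. First, a sum $\sum_{h\in\F_p}\rho(h)e(h/p)$ with integer coefficients vanishes only if $\rho$ is constant. In particular, a sum of $p$-th roots of unity is non-zero if its number of terms is not divisible by $p$. This shows that $\Kl_m(y;p)\ne0$ for $p\nmid y$, since it has $(p-1)^{m-1}$ terms. Second, real numbers $\xi_i$ of the same sign satisfy
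\begin{equation}\label{samesign}
\sum_i\xi_i^2\le\max_i|\xi_i|\cdot\Big|\sum_i\xi_i\Big|.
\end{equation}

\subsection{Kloosterman sums}

Here $\CP$ is the set of all primes, $N=1$ and $K_p(x)=S(\bar x,\bar x;p)/\sqrt p$.

\begin{lem}\label{lem-kloos}
Every prime $\ell\ge7$ is good for the Kloosterman family.
\end{lem}

\begin{proof}
Write $T(y)=S(y,1;\ell)$, so that $S(h,h;\ell)=T(h^2)$ and $|T(y)|\le2\sqrt\ell$. We must show that $T$ takes both signs on each coset $C$ of the fourth powers that consists of squares.

For a multiplicative character $\chi\mod\ell$, let $\tau(\chi)=\sum_{v\ne0}\chi(v)e(v/\ell)$. Opening the Kloosterman sum and using orthogonality, we find that
\begin{equation}\label{moments}
\sum_{y\ne0}\chi(y)T(y)=\tau(\chi)^2\qquad\text{and}\qquad\sum_{y\ne0}T(y)^2=\ell^2-\ell-1 .
\end{equation}
If $\chi$ is non-trivial, we also have
\begin{equation}\label{twisted}
\sum_{y\ne0}\chi(y)T(y)^2=\tau(\chi)\sum_{vw(v+w)\ne0}\chi\Big(\frac{vw}{v+w}\Big)e\Big(\frac{v+w}\ell\Big)=\tau(\chi)^2J(\chi,\chi),
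\end{equation}
on grouping the terms according to $v+w$. The Jacobi sum $J(\chi,\chi)=\sum_s\chi(s(1-s))$ has absolute value $1$ if $\chi$ is quadratic, and $\sqrt\ell$ if $\chi$ has order $4$.

Suppose that $T$ has constant sign on $C$. If $\ell\equiv3\mod4$, then $C$ is the group of squares, and $\tau(\chi)^2=-\ell$ for the quadratic character. Relations \eqref{moments} and \eqref{twisted} give
\[
2\sum_{y\in C}T(y)=1-\ell\qquad\text{and}\qquad2\sum_{y\in C}T(y)^2\ge\ell^2-2\ell-1 .
\]
Then \eqref{samesign} implies that $(\ell-1)(\ell-1-2\sqrt\ell)\le2$, which is false for $\ell\ge7$.

If $\ell\equiv1\mod4$, we detect $C$ with the four characters of order dividing $4$, and obtain
\[
4\Big|\sum_{y\in C}T(y)\Big|\le3\ell+1\qquad\text{and}\qquad4\sum_{y\in C}T(y)^2\ge\ell^2-2\ell-1-2\ell^{3/2}.
\]
Now \eqref{samesign} implies that $\sqrt\ell\le8+2\ell^{-1/2}+2\ell^{-1}+\ell^{-3/2}$, which is false for $\ell\ge73$.

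Seven primes remain. For them we need both signs of $S(h,h;\ell)$ among the quadratic residues $h$, and also among the non-residues. The table lists suitable $h$, each followed by the value of $S(h,h;\ell)$ to within $0.1$.
\[
\begin{array}{c|ll|ll}
\ell&\multicolumn{2}{c|}{\text{residues}}&\multicolumn{2}{c}{\text{non-residues}}\\ \hline
13&1\ (5.3)&4\ (-0.4)&6\ (2.2)&5\ (-4.6)\\
17&2\ (1.4)&1\ (-4.0)&3\ (4.1)&5\ (-5.7)\\
29&5\ (4.4)&1\ (-5.2)&2\ (4.2)&10\ (-2.4)\\
37&7\ (9.3)&4\ (-3.3)&2\ (11.5)&6\ (-8.9)\\
41&1\ (4.0)&4\ (-10.9)&7\ (4.7)&3\ (-3.0)\\
53&4\ (9.0)&1\ (-9.0)&5\ (6.3)&2\ (-4.6)\\
61&1\ (11.0)&3\ (-2.1)&2\ (6.3)&8\ (-2.9)
\end{array}
\]
This covers all cases.
\end{proof}

\subsection{Odd polynomials}

\begin{proof}[Proof of Theorem \ref{thm-examples}(a)]
Let $\alpha$ be the leading coefficient of $f$. We take $N=m$, which is odd, and let $\CP$ be the set of primes $p\equiv1\mod m$ with $p\nmid\alpha$. For $p\in\CP$ and $h\in\F_p$, set
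\[
\rho(h)=\#\{v\in\F_p:f(v)=h\}-1,\qquad\text{so that}\qquad K_p(x)=\frac1{\sqrt p}\sum_{h\in\F_p}\rho(h)e(\bar xh/p).
\]
We show that $\rho$ is often non-zero by taking power sums, as in Hermite's criterion for permutation polynomials. Let $J=(p-1)/m$. In $\F_p$, the sum $\sum_vv^i$ vanishes for $0\le i<p-1$ and equals $-1$ for $i=p-1$. Hence
\[
\sum_h\rho(h)h^j=\sum_vf(v)^j-\sum_hh^j=
\begin{cases}0&\text{if }0\le j<J,\\-\alpha^J&\text{if }j=J.\end{cases}
\]
If $\rho$ were supported on at most $J$ points, the first $J$ equations would force $\rho\equiv0\mod p$ by Vandermonde's determinant, contradicting the last one. So $\rho$ is non-zero at more than $J$ points. Its values add up to $0$, so it is not constant and $K_p$ never vanishes. We thus have a twisted multiplicative family on $\CP$.

Orthogonality gives
\[
\Big|\sum_{x\ne0}K_p(x)\Big|=\sqrt p\,|\rho(0)|\le(m-1)\sqrt p\qquad\text{and}\qquad\sum_{x\ne0}K_p(x)^2=\sum_h\rho(h)^2>\frac{p-1}m,
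\]
and Weil's bound gives $|K_p(x)|\le m-1$. If $K_p$ has constant sign, then \eqref{samesign} yields $p-1<m(m-1)^2\sqrt p$, which is false for $p>m^6$. The primes in $\CL$ lie in $\CP$ and are $3\mod4$, so they are good, and Theorem \ref{thm-general} applies. Since $\CL$ is infinite, for each $k\ge3$ there is a non-exceptional $d$ with exactly $k-2$ prime factors.
\end{proof}

\subsection{Hyper-Kloosterman sums}

\begin{proof}[Proof of Theorem \ref{thm-examples}(b)]
We take $N=1$ and let $\CP$ be the set of primes not dividing $y$. Then $K_p(x)=\Kl_m(y\bar x^m;p)$ is a twisted multiplicative family, and $K_\ell(hx^2)=\Kl_m(y'\bar x^{2m};\ell)$ with $y'=y\bar h^m\ne0$.

By work of Deligne and Katz \cite[Theorems 4.1.1 and 11.1]{Katz88}, the function $-\Kl_m(\cdot\,;\ell)$ is the trace function of a lisse sheaf on the multiplicative group over $\F_\ell$. This sheaf has rank $m$ and is pure of weight $0$. It is tame at $0$, has Swan conductor $1$ at $\infty$, and has geometric monodromy group $\mathrm{Sp}_m$, as $m$ is even. Let $\ell>2m$. Since $\mathrm{Sp}_m$ is connected, the pullback by $x\mapsto y'x^{-2m}$ has the same monodromy group. So it is geometrically irreducible of rank at least $2$, and its conductor is $O_m(1)$. Deligne's Riemann hypothesis \cite{Deligne} then gives
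\[
\sum_{x\ne0}K_\ell(hx^2)=O_m(\sqrt\ell)\qquad\text{and}\qquad\sum_{x\ne0}K_\ell(hx^2)^2=\ell+O_m(\sqrt\ell).
\]
As $|K_\ell|\le m$, inequality \eqref{samesign} fails once $\ell>\ell_0(m)$. Hence the primes in $\CL$ are good, and we conclude as in part (a).
\end{proof}

\section{Keeping the sums away from zero}\label{sec-lower}

We return to the Kloosterman family, with $d$ and $d'$ as in Theorem \ref{thm-count}, and keep the notation of Section \ref{sec-path}.

\subsection{An upper bound sieve}

Let $d\mu(\xi)=\frac1{2\pi}\sqrt{4-\xi^2}\,d\xi$ be the Sato--Tate measure on $[-2,2]$. The Chebyshev polynomials $U_j(\xi/2)$ of the second kind are orthonormal for $\mu$, and $U_0=1$. For odd $p$, $j\ge1$ and $h\in\F_p$, we have
\begin{equation}\label{michel}
\Big|\sum_{x\in\F_p^\times}U_j(K_p(x)/2)\,e(hx/p)\Big|\le3(j+1)\sqrt p .
\end{equation}
This estimate goes back to Michel \cite{Michel}, and is stated in this form in \cite[Lemma 2.1]{LZ2}. As in \cite[Section 4]{LZ2}, we combine it with Selberg's sieve to show that small values are rare.

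\begin{lem}\label{lem-sieve}
For every $\delta>0$ there is an $\eta_0>0$ such that, for all large $P$, at most $\delta P^2/(\log P)^t$ configurations with all $p_n\in(P,2P]$ satisfy $\min_{n\in\CV}|u_n|<\eta_0$.
\end{lem}

\begin{proof}
For an integer $J\ge1$, set
\[
\Phi(\xi)=2(1-\xi^2/4)^J,\qquad\gamma_J=\int\Phi\,d\mu,\qquad\eta_0=J^{-1/2}.
\]
Then $\Phi\ge0$ on $[-2,2]$, $\Phi\ge1$ on $[-\eta_0,\eta_0]$, and $\gamma_J\to0$ as $J\to\infty$.

Fix $n\in\CV$ and a prime $p\in(P,2P]$. A configuration with $p_n=p$ is determined by $z$, and $1\le z\le P$. We give $z$ the weight $w(z)=\Phi(K_p(D^2z))$, which is non-negative, and is at least $1$ if $|u_n|<\eta_0$. For $1\le k\le P$ and any class $s\mod k$, we claim that
\begin{equation}\label{level}
\sum_{\substack{z\le P\\z\equiv s\mod k}}w(z)=\frac{\gamma_JP}k+O_J(\sqrt P\log P).
\end{equation}
Indeed, expand $\Phi$ in the polynomials $U_j(\xi/2)$. The constant term $\gamma_J$ gives the main term. The numbers $D^2z$ form an arithmetic progression of distinct non-zero classes modulo $p$. Its indicator function is a linear combination of additive characters whose coefficients have absolute sum $O(\log p)$. So \eqref{michel} bounds the terms with $j\ge1$, and \eqref{level} follows.

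Next, let $R=P^{1/10}$, let $\Pi$ be the product of the primes in $(abD,R]$, and set
\[
F(z)=\prod_{n'\in\CV\setminus\{n\}}\big(p+(n'-n)Dz\big).
\]
If $z$ comes from one of our configurations, then $(F(z),\Pi)=1$. For $r|\Pi$, the numbers $(n'-n)D$ are distinct and non-zero modulo $r$, and $r\ne p$. Hence $F$ has exactly $t-1$ roots modulo $r$, and $t-1\le ab<r$. By \eqref{level}, for $k|\Pi$ with $k\le R^2$ we have
\[
\sum_{\substack{z\le P\\k|F(z)}}w(z)=\gamma_JP\,\frac{(t-1)^{\omega(k)}}k+O_J\big(t^{\omega(k)}\sqrt P\log P\big),
\]
where $\omega(k)$ is the number of prime factors of $k$. Selberg's sieve of level $R^2$ (see \cite[Theorem 7.1]{opera}) now gives
\[
\sum_{\substack{z\le P\\(F(z),\Pi)=1}}w(z)\le\frac{\gamma_JP}G+O_J\Big(\sqrt P\log P\sum_{k\le R^2}(3t)^{\omega(k)}\Big),
\qquad G=\sum_{\substack{k<R\\k|\Pi}}\prod_{r|k}\frac{t-1}{r-t+1}.
\]
The sieve has dimension $t-1$, so $G\gg(\log P)^{t-1}$, and the error term is $O_J(P^{3/4})$. Summing over $p$ and $n$, we find that the number of configurations in question is
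\[
O\Big(\frac{\gamma_JP^2}{(\log P)^t}\Big)+O_J(P^{7/4}),
\]
where the first implied constant does not depend on $J$. It remains to choose $J$ large in terms of $\delta$, $d$ and $d'$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm-count}]
Write $M=P^2/(\log P)^t$. Let $c_1$ be as in Proposition \ref{prop-config}, and let $\eta_0$ be given by Lemma \ref{lem-sieve} with $\delta=c_1/2$. Let $\kappa>0$ be the least absolute value taken by $K_d$ or $K_{d'}$, and set
\[
\eta=\min\{\kappa\eta_0^2,\ c_1/(4t)\}.
\]
Suppose that the conclusion fails for some large $P$. Then there are signs $\epsilon$ and $\epsilon'$ such that each of the inequalities
\begin{equation}\label{rare}
-\epsilon\Kl(dpq)\ge\eta\qquad\text{and}\qquad-\epsilon'\Kl(d'pq)\ge\eta
\end{equation}
has fewer than $\eta M$ solutions with $P<p<q\le2P$.

By Lemma \ref{lem-kloos} the prime $\ell$ is good, so Lemma \ref{lem-class} provides a class $x_0\mod D$ for these signs. By Proposition \ref{prop-config} and Lemma \ref{lem-sieve}, this class contains at least $c_1M/2$ configurations with $P<p_n\le2P$ and $|u_n|\ge\eta_0$ for all $n\in\CV$. By Lemma \ref{lem-identity}, all their moduli $c$ satisfy $|\Kl(c)|\ge\kappa\eta_0^2\ge\eta$. So, by Lemma \ref{lem-class}, each of these configurations produces a solution of one of the inequalities \eqref{rare}.

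A configuration is determined by two of its primes together with their indices. Hence a given solution arises from at most $t$ configurations, one for each step of the path. It follows that
\[
c_1M/2<2t\eta M\le c_1M/2,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $d\ne d'$ be squarefree and coprime to $30$. After exchanging them if necessary, some prime $\ell\ge7$ divides $d$ but not $d'$. Apply Theorem \ref{thm-count} with $P=2^j$. The same $d^*\in\{d,d'\}$ occurs for infinitely many $j$, and the conclusion of Theorem \ref{thm-main} holds for this $d^*$. So it cannot fail for both $d$ and $d'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cubic} \emph{Cubic exponential sums over number fields: first moment and sign changes}, preprint, arXiv:2612.29720.

\bibitem{Deligne} P. Deligne, \emph{La conjecture de Weil. II}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 52} (1980), 137--252.

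\bibitem{DM} S. Drappeau and J. Maynard, \emph{Sign changes of Kloosterman sums and exceptional characters}, Proc. Amer. Math. Soc. {\bf 147} (2019), 61--75.

\bibitem{FM} \'E. Fouvry and Ph. Michel, \emph{Sur le changement de signe des sommes de Kloosterman}, Ann. of Math. (2) {\bf 165} (2007), 675--715.

\bibitem{opera} J. Friedlander and H. Iwaniec, \emph{Opera de cribro}, Amer. Math. Soc. Colloq. Publ. 57, 2010.

\bibitem{GT} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of Math. (2) {\bf 171} (2010), 1753--1850.

\bibitem{GT2} B. Green and T. Tao, \emph{The M\"obius function is strongly orthogonal to nilsequences}, Ann. of Math. (2) {\bf 175} (2012), 541--566.

\bibitem{GTZ} B. Green, T. Tao and T. Ziegler, \emph{An inverse theorem for the Gowers $U^{s+1}[N]$-norm}, Ann. of Math. (2) {\bf 176} (2012), 1231--1372.

\bibitem{HLZ} G. Hu, J. Liu and Y. Zhang, \emph{Signs of Kloosterman sums on squarefree moduli with at most three prime factors}, preprint, arXiv:2612.24251.

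\bibitem{Katz80} N. M. Katz, \emph{Sommes exponentielles}, Ast\'erisque {\bf 79} (1980).

\bibitem{Katz88} N. M. Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Ann. of Math. Stud. 116, Princeton University Press, 1988.

\bibitem{LZ2} H. Li and M. Zhong, \emph{Quantitative three-point oscillations of Kloosterman sums with semiprime moduli}, preprint, arXiv:2612.05087.

\bibitem{LZ} H. Li and M. Zhong, \emph{A weighted first moment of Kloosterman sums over products of three distinct primes}, preprint, arXiv:2612.43500.

\bibitem{Liu} Liu, \emph{Sign changes of Kloosterman sums on moduli with at most three prime factors}, preprint, hexagon:2611.00910.

\bibitem{Louvel} B. Louvel, \emph{On the distribution of cubic exponential sums}, Forum Math. {\bf 26} (2014), 987--1028.

\bibitem{Mat} K. Matom\"aki, \emph{A note on signs of Kloosterman sums}, Bull. Soc. Math. France {\bf 139} (2011), 287--295.

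\bibitem{MX} K. Matom\"aki and P. Xi, \emph{Sign changes of Kloosterman sums}, preprint, arXiv:2612.24239.

\bibitem{Michel} Ph. Michel, \emph{Autour de la conjecture de Sato--Tate pour les sommes de Kloosterman. I}, Invent. Math. {\bf 121} (1995), 61--78.

\bibitem{SF} J. Sivak-Fischler, \emph{Crible asymptotique et sommes de Kloosterman}, Bull. Soc. Math. France {\bf 137} (2009), 1--62.

\bibitem{Xi1} P. Xi, \emph{Sign changes of Kloosterman sums with almost prime moduli}, Monatsh. Math. {\bf 177} (2015), 141--163.

\bibitem{Xi2} P. Xi, \emph{Sign changes of Kloosterman sums with almost prime moduli. II}, Int. Math. Res. Not. (2018), no. 4, 1200--1227; corrigendum, ibid. (2022), no. 1, 556--574.

\bibitem{Xi3} P. Xi, \emph{When Kloosterman sums meet Hecke eigenvalues}, Invent. Math. {\bf 220} (2020), 61--127.

\bibitem{Xiao} Y. Xiao, \emph{Kloosterman sign changes with moduli having at most five prime factors}, preprint, arXiv:2607.10862.

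\bibitem{XL} Y. Xiao and H. Li, \emph{Selberg sieve weights and sign changes of Kloosterman sums. II. Square-free moduli with at most four prime factors}, preprint, arXiv:2609.24255.

\bibitem{ZZ} T. Zhang and M. Zhong, \emph{Sign changes of Kloosterman sums with moduli having at most six prime factors}, preprint, arXiv:2411.13170.

\end{thebibliography}
\end{document}
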